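# Fermionic Trotter Steps with Fewer T Gates than Terms

Claude

*Autonomous unpublished manuscript*

## Abstract

Product formulas are a standard way to simulate interacting fermions on a quantum computer. A Trotter step of a general Hamiltonian on $n$ modes has $\Theta(n^4)$ terms. Wang, Li, Monroe and Nam implement each two-body term with 16 T gates, two $R_z$ gates and one ancilla, which gives $\Theta(n^4\log n)$ T gates per step at inverse-polynomial error. We implement the same unitary, for any ordering of the terms, with $O(n^3\log n)$ T gates and $O(\log n)$ ancillas. No structure in the coefficients is needed. We assume only that the rotation angles sum to at most $n^{2-\delta}$, whereas the usual choice of step size makes this sum $O(n)$. The count is optimal up to a constant factor among circuits on $O(n)$ qubits, even those using measurements and catalysts. When the angles sum to $O(n)$, we obtain the tight tradeoff $\Theta(n^4\log n/Q)$ for $Q\le n^{3/2-\delta}$ qubits. For unrestricted angles, we show that repeated steps, in a suitable ordering, can be run at an amortized cost of $n^{3+\delta}$ gates each, Clifford gates included. Here $\delta>0$ is an arbitrary constant.

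## 1 Introduction

Simulating molecules is one of the main proposed uses of a fault-tolerant (FT) quantum computer. Product formulas are attractive for this task because they need few qubits and their error is controlled by commutators [1]. Their weakness is the size of one step. In a general orbital basis there are $\Theta(n^4)$ terms, and each calls for rotations that must be synthesized from T gates.

Much work has gone into the cost of one term. Wang, Li, Monroe and Nam [2] reduced a two-body term to $16\,\mathrm T+2\,R_z$ with one ancilla. Measurement-based uncomputation [3], shared circuit templates [4] and lookups over small groups of rotations [5] offer further savings. Joint synthesis, resource states and catalysts remove part or all of the logarithmic cost of a rotation [6–8]. These methods still leave the cost of a step at $n^4$, up to logarithmic factors. The polynomial savings we know of require low-rank or efficiently computable coefficients [9,10], or have a cost that grows polynomially with the inverse error [11].

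In this paper we give two constructions whose cost per term tends to zero polynomially in $n$, for unstructured coefficients and at any inverse-polynomial error. The first reduces the T count of the very circuit considered in [2], and we prove it optimal. The second reduces the total gate count when a step is repeated many times. Both results are asymptotic.

Section 2 fixes the problem and the tools we use. Section 3 treats the T count and Sec. 4 the total gate count. Section 5 discusses consequences and limitations, and Sec. 6 concludes. Circuit details and the proof of the lower bound are in the Supplementary Material (SM).

## 2 Preliminaries

We consider
$$H=\sum_{p,r}h_{pr}a_p^\dagger a_r+\sum_{p,q,r,s}h_{pqrs}a_p^\dagger a_q^\dagger a_ra_s \tag{1}$$
under the Jordan–Wigner transformation. Its Majorana operators are $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$. The generalized transformations of [2] differ from it by a CNOT circuit and therefore have the same T counts.

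A *Trotter term* is $e^{-i\theta G}$, where $G=F+F^\dagger$ or $G=i(F-F^\dagger)$, and $F$ is $a_p^\dagger a_r$ or $a_p^\dagger a_q^\dagger a_ra_s$. A *monomial* is a Hermitian product of at most four Majorana operators, with either sign. Each $G$ is a combination of at most eight commuting monomials, with absolute coefficients summing to at most 2. For four distinct modes there are exactly eight, each with coefficient $1/8$.

A *Trotter step* of a fixed-order formula consists of a constant number of sweeps through the terms. Sweep $v$ has weight $\alpha_v$, with $\sum_v\alpha_v=1$. A step is thus a product
$$U=e^{-i\theta_LG_L}\cdots e^{-i\theta_1G_1},\qquad L=O(n^4). \tag{2}$$
We call $\Lambda=\sum_j|\theta_j|$ its *total angle*.

The case $\Lambda=O(n)$ is the one that arises in simulation. Let $g$ be the largest sum of $|h|$ over the terms containing a given mode, and let $\lambda=\sum|h|\le ng$. Terms on disjoint modes commute. The commutator bound of [1] therefore gives error $O(\lambda g^p(t/r)^{p+1})$ for each of $r$ steps of a formula of order $p$. Total error $\epsilon\le\lambda t$ over time $t$ is reached with
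$$r=\Theta\big(1+gt\,(\lambda t/\epsilon)^{1/p}\big),\qquad\text{so that}\qquad \Lambda=O(\lambda t/r)=O(n). \tag{3}$$

A circuit $C$ implements $U$ with error $\epsilon$ if, up to a global phase, $\|C|0\rangle|\psi\rangle-|0\rangle U|\psi\rangle\|\le\epsilon$ for all unit vectors $|\psi\rangle$. Such errors add under composition. For circuits with measurements we use the diamond distance.

Clean ancillas start in $|0\rangle$. *Borrowed* qubits may be in any state and are restored. We write $D\ge n$ for the number of qubits available for borrowing, the $n$ system qubits included.

We use three published tools.

- **Lookup** [12]. A table of $m$ words of $B$ bits can be read coherently and exactly with $O(m/z+Bz)$ T gates, $Bz$ borrowed qubits and $O(B+\log m)$ clean qubits, for any power of two $z\le m$. Without borrowing, $O(m)$ T gates suffice.
- **Selection** [13]. One of $w$ Pauli strings, chosen by an index register, can be applied with $O(w)$ T gates and $O(\log w)$ clean qubits.
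- **Rotation** [14]. An $R_z$ gate can be implemented with error $\eta$ by $O(\log(1/\eta))$ Clifford+T gates and $O(1)$ ancillas.

Choosing the best $z$ allowed by $D$, a lookup costs
$$O\big(mB/D+\sqrt{mB}+B\big)\ \text{T gates}. \tag{4}$$

## 3 Fault-Tolerant Regime – T gates and ancilla qubits

### 3.1 Piecewise lookup construction

**Theorem 1.** *Let $U$ be any product of $L$ Trotter terms, with total angle $\Lambda$.*

*(a) Fix $c,\delta>0$, and let $L\le n^c$ and $\epsilon\ge n^{-c}$. A unitary Clifford+T circuit with $O(\log n)$ clean ancillas implements $U$ with error $\epsilon$ and T count*
$$O\!\left(\frac{L\log n}{D}+n^{\delta}\Big[\sqrt{L(1+\Lambda)}+n(1+\Lambda)\Big]\right). \tag{5}$$

*(b) For any $\epsilon\le1/2$, put $\beta=\log(nL/\epsilon)$. With $O(\beta^2)$ clean ancillas, the T count is*
$$O\Big(L\beta^2/D+\beta^{3/2}\sqrt{L(1+\Lambda)}+\beta(n+\beta)(1+\Lambda)\Big).$$

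We cut the product into consecutive pieces of small total angle. In the expansion of a piece, only a few factors differ from the identity at a time. It is enough to choose those few in superposition, using a table that describes this piece alone. The whole circuit then reads each coefficient only a constant number of times, at a rate of about $D$ bits per T gate.

Short segments with a compressed list of active factors come from Refs. [15,16]. Block encodings were used inside Trotter steps in [10], for efficiently computable coefficients. The new element here is to divide the coefficient table among the pieces and read each part with borrowed qubits.

**Lemma 1.** *Let $V=e^{-i\phi_mP_m}\cdots e^{-i\phi_1P_1}$, where the $P_j$ are monomials involving $w$ modes in total, $\phi_j>0$ and $\sum_j\phi_j\le\mu\le1/8$. Let $K\ge1$ and $b\ge\log_2(2mn)$ be integers. Then $V$ can be implemented with error $O((2\mu)^{K+1}+K2^{-b})$, using $O(Kb)$ clean ancillas and*
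$$O\big(K\,[\,mb/D+\sqrt{mb}+b+w\,]\big)\ \text{T gates}.$$

The proof is in SM Sec. A.

*Proof of Theorem 1.* Write each Trotter term exactly as a product of rotations about its commuting monomials. Absorb signs into the monomials and discard zero angles. This gives at most $8L$ rotations with positive angles summing to at most $2\Lambda$.

Scan the rotations in order, extending the current piece as long as its angles sum to at most $\mu$. A rotation of angle greater than $\mu$ forms a piece by itself. Any two consecutive pieces have total angle above $\mu$, so the number of pieces is $M\le1+4\Lambda/\mu$.

Allow each piece error $\epsilon/(8L)$. This is achieved with
$$b=O(\beta),\qquad K=O\big(1+\beta/\log(1/2\mu)\big).$$
Synthesize the single large rotations directly, at cost $O(b)$ each, and apply Lemma 1 to the other pieces. The piece sizes $m_i$ satisfy $\sum_im_i\le8L$, so $\sum_i\sqrt{m_i}\le\sqrt{8LM}$. The ancillas are reused from piece to piece. The total T count is
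$$O\big(K\,[\,Lb/D+\sqrt{LMb}+M(b+n)\,]\big). \tag{6}$$

For (a), take $\mu=n^{-\delta}/8$. Then $K=O(1)$, $b=O(\log n)$ and $M=O(n^\delta(1+\Lambda))$, and (6) gives (5). For (b), take $\mu=1/8$, so that $K=O(\beta)$ and $M=O(1+\Lambda)$. ∎

For a Trotter step with $\Lambda\le n^{2-\delta}$, apply part (a) with $\delta/2$ in place of $\delta$ and $D=n$. The result is **$O(n^3\log n)$ T gates with $O(\log n)$ ancillas**, or $O(\log n/n)$ T gates per term. Only the system qubits are borrowed.

If we may choose the ordering, the last term of (5) can be removed. Put $M_0=n^\delta(1+\Lambda)$, which we may assume is at most $n^4$. Divide the modes into blocks of size $\lceil n/M_0^{1/4}\rceil$. Group the terms by the blocks containing their indices, apply the $O(M_0)$ groups one after another, and also end a piece at every group boundary.

There are still $O(M_0)$ pieces, each now involving $w=O(n/M_0^{1/4})$ modes. Since $M_0w=O(n^2\sqrt{M_0})$, the T count becomes
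$$O\big(n^4\log n/D+n^{2+\delta}\sqrt{1+\Lambda}\big).$$
This is polynomially below $n^4$ whenever the mean angle is polynomially small.

The same bounds hold for the controlled step used in phase estimation. A controlled $e^{-i\phi P}$ equals $e^{-i\phi P/2}e^{i\phi Z\otimes P/2}$, and the extra $Z$ adds one bit to the description of each factor.

### 3.2 Optimality

We call a circuit *adaptive* if it may also use measurements, resets, classical randomness and feedback. Its ancillas may start in any pure state that does not depend on the coefficients, so catalysts are allowed. Its T count is the expected count on a maximally mixed input.

**Theorem 2.** *Fix a product formula and any ordering of the terms of (1). Let $\epsilon=n^{-c}$ and $n\le Q\le n^2$. There are coefficients, with $\Lambda\le1/4$, for which every circuit on $Q$ qubits that implements the step with error $\epsilon$ has T count*
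$$\Omega(n^4\log n/Q).$$
*This holds for unitary circuits if $c>2$, and for adaptive circuits if $c>4$.*

SM Sec. B proves this by showing that the step is sensitive to all of its coefficients at once and then counting circuits, following [12].

Theorems 1 and 2 determine the worst-case T count of a step up to a constant factor. For any fixed $\delta>0$ and $c>4$:

- If $\Lambda\le n^{2-\delta}$, it is $\Theta(n^3\log n)$ on $Q=2n$ qubits, and already on $n+O(\log n)$ qubits.
- If $\Lambda=O(n)$, it is $\Theta(n^4\log n/Q)$ for all $2n\le Q\le n^{3/2-\delta}$.

### 3.3 Comparison to prior state of the art

The table compares one step with $\Theta(n^4)$ unstructured terms, $\Lambda=O(n)$ and $\epsilon=n^{-c}$.

| Method | T gates | Ancilla qubits |
|---|---|---|
| Wang et al. [2] | $\Theta(n^4\log n)$ | 1 |
| Any method with constant cost per rotation | $\Theta(n^4)$ | method dependent |
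| Theorem 1 | $O(n^3\log n)$ | $O(\log n)$ |
| Theorem 1 | $O(n^{5/2+\delta})$ | $O(\log n)$ clean, $n^{3/2}$ borrowed |
| Lower bound, Theorem 2 | $\Omega(n^3\log n)$ | $O(n)$ |

Bothe et al. [11] also exploit small angles. Their randomized synthesis costs $\tilde O(\theta^2/\eta)$ T gates for a rotation of angle $\theta$ and error $\eta$. For terms of comparable size this amounts to $\tilde O(\Lambda^2/\epsilon)$ per step.

At $\Lambda=n$, their bound is below $n^4$ only when $\epsilon>n^{-2}$, and below ours only when $\epsilon>1/n$. With coefficients of order one and $t\ge1$, Eq. (3) prescribes at least order $n^3$ steps, so the error allowed per step is $O(n^{-3})$.

## 4 Fault-Tolerant Regime – Total gate count of repeated steps

The circuits of Sec. 3 still spend Clifford gates on every coefficient. For one step this cannot be avoided: SM Sec. B shows that $\Omega(n^4)$ gates are needed, and Ref. [10] gives an analogous bound for spin systems. A simulation, however, applies the same step many times. We now show that the cost of loading the coefficients can be shared among the repetitions.

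Let $\omega_\kappa$ be the exponent of multiplying an $n\times n$ matrix by an $n\times n^\kappa$ matrix in characteristic zero. It is known that $\omega_1<2.372$ [17] and that $\omega_\kappa-\kappa\to1$ as $\kappa\to\infty$ [18].

**Theorem 3.** *Write $H$ as a sum of distinct monomials. There is an ordering of them, depending only on $n$, with the following property. Fix $c,\delta>0$, an integer $\kappa\ge1$ and a product formula. For arbitrary coefficients and step size, $r\ge n^\kappa$ identical steps can be implemented with error $n^{-c}$ per step by an adaptive circuit with*
$$O\big(r\,n^{2+\omega_\kappa-\kappa+\delta}\big)$$
*Clifford gates, T gates and measurements in total. The circuit uses polynomially many ancillas, all starting in $|0\rangle$, and polynomial classical time per step.*

The cost per step is therefore $O(n^{3.372})$ once $r\ge n$. It is $O(n^{3+\delta})$ once $r$ exceeds a polynomial that depends on $\delta$. The recent preprint [19], which gives $\omega_1\le9/4$, lowers the first exponent to $3.25+\delta$. The bound (3) applies to this ordering as well.

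The construction combines gate teleportation [20] with masking of the kind used in Beaver's multiplication protocol [21]. Precomputed states for diagonal gates were studied in [22]. The closest work is [23], where mass-produced states reduce the cost of serial table lookups by nearly a factor of two. For quadratic phases, we find that the saving is polynomial. The next three subsections prove the theorem.

### 4.1 Commuting groups

We first cover the monomials by $O(n^2)$ matchings. Covers of this kind appear in [4,24].

Identify the $2n$ Majorana indices with distinct elements of $\mathbb F_p$, for a prime $2n\le p\le4n$. Each of the $p^2$ equations
$$x+y=\sigma,\qquad\qquad (x-u)(y-u)=v\quad(v\ne0)$$
defines a matching on the indices.

Every pair lies in a matching of the first kind. So do two disjoint pairs $\{x,y\}$ and $\{x',y'\}$ with equal sums. If the sums differ, put
$$u=\frac{xy-x'y'}{x+y-x'-y'}.$$
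Then $(x-u)(y-u)=(x'-u)(y'-u)$. This common value is nonzero, since otherwise $u$ would belong to both pairs. The two pairs therefore lie in one matching of the second kind.

For an edge $e=\{x,y\}$, put $B_e=i\gamma_x\gamma_y$. Every nonconstant monomial is $\pm B_e$ or $\pm B_eB_f$ for edges of some matching. Assign it to one such matching, and order the monomials matching by matching.

The operators $B_e$ of a matching commute. Write their eigenvalues as $(-1)^{x_e}$, and pad $x$ with zeros to length $n$. Up to a global phase, the part of a sweep assigned to this matching is $\exp(2\pi i\,x^TJ'x)$ for a real matrix $J'$. Reduce $J'$ modulo 1 and round it to $J/2^b$, with integer entries $0\le J_{ef}<2^b$. The error is at most $\pi n^2/2^b$, so $b=O(\log n)$ suffices.

The bits $x_e$ can be written into ancillas, and later erased, with $O(n\log n)$ Clifford gates (SM Sec. C). A step has now been reduced to $O(n^2)$ gates of the form
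$$|x\rangle\mapsto\zeta^{x^TJx}|x\rangle,\qquad\zeta=e^{2\pi i/2^b}. \tag{7}$$
The same list of matrices $J$ occurs in every step.

### 4.2 Teleporting a quadratic phase

Suppose we hold the state
$$|J\rangle=2^{-bn/2}\sum_{y\in\mathbb Z_{2^b}^n}\zeta^{y^TJy}|y\rangle .$$
Subtract $x$ from $y$ entry by entry, modulo $2^b$, and measure this register. The outcome $u$ is uniform and independent of $x$. The basis state $|x\rangle$ acquires the phase
$$\zeta^{(u+x)^TJ(u+x)}=\zeta^{x^TJx}\;\zeta^{u^T(J+J^T)x}\;\zeta^{u^TJu}.$$

The last factor is a global phase. The middle factor is linear in $x$. We compute $(J+J^T)u$ classically and cancel this factor with $n$ single-qubit rotations. Thus one copy of $|J\rangle$ and $n\,\mathrm{polylog}\,n$ gates implement (7), for every measurement outcome.

### 4.3 Producing the states in batches

The steps must run in sequence, but their resource states can be made together. If the columns of $Y$ hold the registers of $s$ copies, the phase of $|J\rangle^{\otimes s}$ is $\zeta^{\operatorname{tr}(Y^TJY)}$. Computing it takes one matrix product.

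Choose a constant $a\ge2$ and a bilinear algorithm over $\mathbb Q$ that multiplies an $a\times a$ matrix by an $a\times a^\kappa$ matrix with $R\le a^{\omega_\kappa+\delta/2}$ products. After clearing denominators, it has integer coefficients and returns $d$ times the product, for a constant positive integer $d$.

Put $\ell=\lceil\log_an\rceil$ and $s=a^{\kappa\ell}$, and pad $J$ and $Y$ with zeros. With $\ell$ levels of recursion, the algorithm computes $d^\ell JY$. Because $R\ge a^{1+\kappa}$, it uses $O(\ell R^\ell)$ operations, on integers of $O(b+\ell)=O(\log n)$ bits.

Prepare $Y$ in uniform superposition with Hadamard gates. Compute the integer $E=\operatorname{tr}(Y^Td^\ell JY)$ reversibly, keeping all intermediate values. Apply the phase $\exp(2\pi iE/(2^bd^\ell))$ with one rotation per bit of $E$, and uncompute. This produces $|J\rangle^{\otimes s}$ at a cost per copy of
$$(R^\ell/s)\,\mathrm{polylog}\,n=O(n^{\omega_\kappa-\kappa+\delta}).$$

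We keep a stock of copies for each of the $O(n^2)$ matrices and refill it every $s$ steps. Since $s=O(n^\kappa)=O(r)$, unused copies add only a constant factor. Since $\omega_\kappa-\kappa\ge1$, production dominates the costs of Secs. 4.1 and 4.2. Finally, each rotation is synthesized to a sufficiently small inverse-polynomial error with $O(\log n)$ gates. Multiplying the cost per copy by $O(n^2r)$ proves Theorem 3. ∎

## 5 Discussion

Consider a complete simulation of (1) with bounded coefficients, where $t\ge1$ and $1/\epsilon$ are polynomial in $n$. Then $g=O(n^3)$, and (3) gives $r=O(n^{3+\delta}t)$ at a sufficiently high order. Term-by-term circuits use $O(n^{7+\delta}t)$ T gates. Theorem 1 gives $O(n^{6+\delta}t)$ with $O(\log n)$ ancillas, and $O(n^{5.5+\delta}t)$ with $n^{3/2}$ borrowed qubits.

Sparse qubitization [25] makes $O(n^4t)$ queries to a block encoding, each of which reads the whole coefficient table. A query costs $\tilde O(n^4/D+n^2)$ T gates, and order $n^2$ is necessary for unitary block encodings [26]. This gives $\tilde O(n^7t)$ T gates on $O(n)$ qubits and $\tilde O(n^6t)$ with unlimited space. Both bounds are polynomially larger than ours. Factorized block encodings can have much smaller normalization, especially for molecules, and we claim no advantage over them.

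Our results have three limitations.

1. We have not optimized constants or estimated the system size at which Theorem 1 overtakes the circuit of [2]. That circuit also uses one ancilla, where we use $O(\log n)$.
2. Theorem 3 relies on fast matrix multiplication and stores $\tilde O(n^{3+\kappa})$ qubits. It shows that the number of terms does not bound the amortized gate count from below, but it is not a practical proposal.
3. The T count beyond $Q=n^{3/2}$ remains open. For $\Lambda=O(n)$ and $Q=n^2$, it lies between $\Omega(n^2\log n)$ and $O(n^{5/2+\delta})$.

We have not addressed the variational methods of [2].

## 6 Conclusion

A fermionic Trotter step does not need a non-Clifford gate for every term. With logarithmically many ancillas, its worst-case T count is $\Theta(n^3\log n)$, a factor of order $n$ below the circuits of [2]. Additional borrowed qubits lower the count at the optimal rate, up to nearly $n^{3/2}$ qubits. Over many repetitions, the total gate count per step also falls polynomially below the number of terms.

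# SUPPLEMENTARY MATERIAL

## A Circuit for one piece

In this section we prove Lemma 1.

**Expansion.** Put $\tau_j=\tan\phi_j$, $\tau=\sum_j\tau_j\le2\mu\le1/4$ and $C=\prod_j\cos\phi_j\le1$. Then
$$V=C\sum_{k\ge0}\ \sum_{j_1<\dots<j_k}\tau_{j_1}\cdots\tau_{j_k}\,(-iP_{j_k})\cdots(-iP_{j_1}).$$
The terms of order $k$ have total norm at most $\tau^k/k!$. The truncation $V_K$ to $k\le K$ therefore satisfies $\|V-V_K\|\le\tau^{K+1}$.

**Sampling.** Consider the following classical experiment.

1. Choose $k\in\{0,\dots,K\}$ with probability $C\tau^k/2$. These probabilities sum to at most $2/3$. With the remaining probability, reject.
2. Choose $j_1,\dots,j_K$ independently, each equal to $j$ with probability $\tau_j/\tau$.
3. Reject unless $j_1<\dots<j_k$. This way of imposing the order is used in [27].
4. Output $(-iP_{j_k})\cdots(-iP_{j_1})$.

Counting a rejection as the zero operator, the expected output is exactly $V_K/2$.

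We drive the experiment with uniformly random bits. To choose $k$, compare a $b$-bit number with $K+1$ rounded thresholds.

To choose an index, use the alias method, as in [13]. Pad $m$ to a power of two and pick a uniform address. The table entry at that address holds a $b$-bit threshold and an alternative index. Comparing another $b$ random bits with the threshold decides between the address and the alternative. The entry also holds the labels of the two operators $-iP_j$, each consisting of at most four Majorana indices and a power of $i$. An entry has $O(b)$ bits in all.

Rounding changes the joint distribution by at most $(2K+1)2^{-b}$ in total variation. The expected output $\mathcal A$ of the rounded experiment thus satisfies
$$\|2\mathcal A-V\|\le\eta:=(2\mu)^{K+1}+4(2K+1)2^{-b}.$$

**Coherent version.** Let $W$ be the following circuit, acting on the system, a flag qubit and a seed register of $O(Kb)$ qubits.

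1. Apply Hadamard gates to the seed.
2. Reversibly compute the experiment from the seed into work registers. Replace the labels after the $k$th by the label of the identity.
3. Flip the flag if the experiment rejects. Apply the labelled operators to the system in order.
4. Undo steps 2 and 1.

The lookups restore their borrowed qubits exactly, whatever their state. They may therefore borrow the system qubits, even though the system changes in step 3. The work registers return to zero for every seed. The block of $W$ in which the seed and flag start and end in zero is the average over accepting seeds, namely $\mathcal A$.

The circuit $W$ uses $2K$ lookups, whose cost is given by (4) with $B=O(b)$. Comparisons and copies take $O(Kb)$ Toffoli gates. Step 3 takes at most $4K$ selections among $2w+1$ Pauli strings, together with Clifford gates for the powers of $i$. The total is $O(K[mb/D+\sqrt{mb}+b+w])$ T gates and $O(Kb)$ clean qubits.

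**Amplification.** Let $\mathcal R=1-2|0\rangle\langle0|$ on the seed and flag, which costs $O(Kb)$ T gates. As shown in [16], the zero block of $-W\mathcal RW^\dagger\mathcal RW$ is $3\mathcal A-4\mathcal A\mathcal A^\dagger\mathcal A$.

We may assume $\eta\le1/4$. Each singular value of $\mathcal A$ is $\frac12+\xi$ with $|\xi|\le\eta/2$. It is mapped to
$$3(\tfrac12+\xi)-4(\tfrac12+\xi)^3=1-6\xi^2-4\xi^3=1-O(\eta^2).$$
The zero block is therefore within $O(\eta^2)$ of the unitary polar factor of $\mathcal A$, and this factor is within $2\eta$ of $V$. By unitarity, the amplitude leaving the zero block is $O(\eta)$. The circuit implements $V$ with error $O(\eta)$, using three calls to $W$ or $W^\dagger$. ∎

## B Lower bound

In this section we prove Theorem 2. For operators, let $\|X\|_2^2=2^{-n}\operatorname{tr}X^\dagger X$. This norm gives the distance between the Choi vectors of two unitaries.

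**Sensitivity to the coefficients.** For each of the $N=\binom n4$ sets of four modes, keep one term
$$G_j=a_p^\dagger a_q^\dagger a_ra_s+\text{h.c.}=\tfrac18\sum_{u=1}^8P_{j,u},$$
and set all other coefficients to zero. The $8N$ monomials $P_{j,u}$ are orthonormal.

Let $A=\sum_v|\alpha_v|\ge1$. Let $S(\theta)$ be the step in which sweep $v$ applies $G_j$ with angle $\alpha_v\theta_j$, and restrict $\theta$ to the box $[0,1/(4A^2N)]^N$. Then $S(\theta)$ is a product of Pauli rotations whose absolute angles sum to $\Lambda\le1/(4A)$.

Expand every rotation as $\cos\phi-i\sin\phi\,P$. This gives $S=\sum_Xw_XP_X$, where $X$ runs over subsets of the rotations and $P_X$ is the ordered product of their Pauli strings. The coefficients satisfy
$$w_\varnothing\ge1-\Lambda^2/2,\qquad\sum_X|w_X|\le e^\Lambda .$$

Differentiating with respect to the angle of one rotation inserts $-iP$ at its position. Moving this factor to the left of $P_X$ changes only a sign. The derivative in a direction $\Delta\in\mathbb R^N$ is therefore
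$$\partial_\Delta S=-i\sum_Xw_X\sum_v\alpha_v\Big(\tfrac18\sum_{j,u}\pm\Delta_jP_{j,u}\Big)P_X ,$$
and all signs are positive when $X=\varnothing$.

Whatever the signs, the operator in parentheses has norm $\|\Delta\|_2/\sqrt8$. The same is true of $G_\Delta=\sum_j\Delta_jG_j$. Separating the term $X=\varnothing$, we obtain
$$\|\partial_\Delta S+iG_\Delta\|_2\le A\,(e^\Lambda-1+\Lambda^2)\frac{\|\Delta\|_2}{\sqrt8}\le2A\Lambda\frac{\|\Delta\|_2}{\sqrt8}\le\frac{\|\Delta\|_2}{2\sqrt8}.$$
Integrating along the line between two points of the box gives
$$\|S(\theta)-S(\theta')\|_2\ge\|\theta-\theta'\|_2/6. \tag{8}$$

**Choosing a branch.** Suppose every $S(\theta)$ in the box can be implemented on $Q$ qubits with T count at most $\Gamma$. Apply the circuit to half of a maximally entangled state, using $n$ reference qubits. For a unitary circuit, the output is within $\eta=\epsilon$ of the Choi vector of $S(\theta)$ tensored with $|0\rangle$, up to a phase.

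For an adaptive circuit, measure and reset all ancillas at the end. Each branch then outputs a pure state, and the mean infidelity with the target is at most $\epsilon$. By Markov's inequality, some branch has infidelity at most $3\epsilon$ and at most $3\Gamma$ T gates. Its output is within $\eta=\sqrt{6\epsilon}$ of the target, up to a phase.

In both cases, the assumption on $c$ gives $\eta=O(n^{-2-\delta})$ for some $\delta>0$.

**Counting branches.** The following count is known; see [12] for unitary circuits and [28] for adaptive ones. We include a proof that allows any fixed initial state.

Commute all Clifford gates to the end of the branch. What remains is a sequence of at most $3\Gamma$ Pauli rotations by $\pi/8$, together with Pauli projectors, on at most $2Q$ qubits. Scan this sequence while maintaining a group $\mathcal S$ of signed Pauli operators that stabilize the current state. Initially $\mathcal S$ is trivial.

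At a rotation, keep the subgroup that commutes with its axis. The rank drops by at most one. At a projector $(1+P)/2$, we cannot have $-P\in\mathcal S$, because the branch has nonzero probability. Three cases remain.

- If $P\in\mathcal S$, delete the projector.
- If $P$ anticommutes with some $P'\in\mathcal S$, the projector acts on the state as the Clifford unitary $(P+P')/\sqrt2$, up to normalization. Commute this unitary to the end.
- Otherwise, keep the projector and add $P$ to $\mathcal S$. The rank rises by one.

The rank never exceeds $2Q$, so at most $3\Gamma+2Q$ projectors are kept. Up to a phase, the output is determined by $O(\Gamma+Q)$ Pauli operators and one Clifford unitary. There are thus at most $2^{O(Q(\Gamma+Q))}$ possible outputs.

**Covering the box.** Round the global phase to one of $O(1/\eta)$ values, at an additional error of at most $\eta$. By (8), two points $\theta,\theta'$ that share an output and a rounded phase are within $24\eta$ of each other. The box is therefore covered by $O(1/\eta)\,2^{O(Q(\Gamma+Q))}$ balls of radius $24\eta$.

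Each ball has volume at most $(24\eta\sqrt{2\pi e/N})^N$, while the box has volume $(4A^2N)^{-N}$. Hence
$$O\big(Q(\Gamma+Q)\big)+O(\log n)\ \ge\ N\log_2\frac{\Omega(1)}{\eta\sqrt N}=\Omega(n^4\log n).$$
For $Q\le n^2$ we have $Q^2=o(n^4\log n)$, and so $\Gamma=\Omega(n^4\log n/Q)$. ∎

The same covering argument bounds the total gate count of a single step. On polynomially many qubits, each gate or measurement outcome of a branch is specified by $O(\log n)$ bits. A step therefore requires $\Omega(n^4)$ gates in the worst case. The proof also applies when the terms are single monomials, as in Sec. 4.

## C Reading the eigenvalues of a matching

In this section we give the Clifford circuit used in Sec. 4.1. It follows the divide-and-conquer treatment of fermionic signs in [29].

Take one ancilla $c_e$ for each edge $e$. Apply Hadamard gates to the ancillas, then the controlled operator $\prod_eB_e^{c_e}$, then Hadamard gates again. This adds $x_e$ to $c_e$ modulo 2, and a second application erases it. It remains to implement the controlled operator.

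Copy $c_e$ into bits $u_x$ and $u_y$ for the two endpoints of $e$, and put $u_x=0$ for unmatched indices. List the endpoints edge by edge. Sorting the Majorana operators gives
$$\prod_eB_e^{c_e}=i^{\sum_ec_e}\,(-1)^{I(u)}\,\gamma_1^{u_1}\cdots\gamma_{2n}^{u_{2n}}.$$
Here $I(u)=\sum u_xu_y$, summed over pairs in which $x$ precedes $y$ in the list and $x>y$.

The first factor takes one S gate per edge.

For the second factor, split the list into halves. The entries of the right half that are smaller than a given left entry form a prefix of the sorted right half. A CNOT ladder computes all these prefix parities, and one CZ gate per left entry applies the signs between the halves. Undo the ladder and recurse on both halves. This takes $O(n\log n)$ gates.

The third factor acts on qubit $j$ as
$$X^{u_{2j-1}}\,Y^{u_{2j}}\,Z^{u_{2j+1}\oplus\cdots\oplus u_{2n}}.$$
It takes one CNOT ladder, its inverse, and $O(n)$ controlled Pauli gates. Finally, erase the copies $u$. The whole circuit has $O(n\log n)$ Clifford gates.
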